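\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem,hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\cset}[1]{\llbracket #1\rrbracket}
\newcommand{\dO}{d_\varnothing}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{nota}{Notation}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title[Short Proofs of Approximate Categoricity Theorems]{Short Proofs of the Approximate Morley and Ryll-Nardzewski Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta$ be a distortion system for a countable complete continuous theory. Hanson proved that if all models of one uncountable density character are $\Delta$-saturated, then so are all inseparable models. We give a short proof, in which one construction gives both the upward and the downward transfer. It rests on a single lemma about adjoining a point to a set over which a type can be omitted. We also give a short proof of Hanson's characterization of separable approximate categoricity.
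\end{abstract}

\maketitle

\section*{Introduction}

Distortion systems \cite{HIso} are a framework for approximate isomorphism of metric structures that covers Ben Yaacov's perturbation systems \cite{Pert} as well as the Gromov-Hausdorff and Kadets distances. In \cite{HCat}, Hanson proved two theorems about categoricity relative to a distortion system $\Delta$. The first is a Ryll-Nardzewski theorem (Theorem~\ref{thm:RN} below). The second, our main concern, is the saturation half of Morley's theorem. It says that if every model of some uncountable density character $\kappa$ is $\Delta$-saturated, then the same holds in every uncountable density character (Theorem~\ref{thm:main}), and that $\Delta$-$\kappa$-categoricity implies this hypothesis (Corollary~\ref{cor:cat}). We reprove these results for arbitrary distortion systems. We do not address Hanson's question of whether the saturation hypothesis implies $\Delta$-$\kappa$-categoricity.

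The proof of the transfer in \cite{HCat} first develops the transitivity of approximate atomicity, including a version for infinite sequences, in order to show that constructible models are atomic. It then moves a failure of saturation upward by one argument and downward by another. The downward argument passes to a suitably large cardinal and uses a stability spectrum result and Ben Yaacov's theorem on extracting indiscernibles \cite[Prop.~4.17]{Cats}.

We need none of this. We call a set \emph{safe} if no open set of types over it is trapped near the type we want to omit, and we prove one lemma saying when a point can be added to a safe set (Lemma~\ref{lem:step}). The lemma applies to atomic points, which lets us enlarge a safe set to a model. It also applies to the successive points of a Morley sequence of a suitable global type. So any inseparable model that is not $\Delta$-saturated directly yields a safe indiscernible sequence, and we stretch that sequence to whichever length we want.

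Several ingredients are not new. Shrinking the parameter set and stretching indiscernibles is Morley's method \cite{Morley}. The theorem for exact isomorphism of metric structures is due to Ben Yaacov \cite{Cats} and to Shelah and Usvyatsov \cite{SU}, and the idea of preserving the non-isolation of a type while adjoining isolated points appears in \cite{SU}. Lemmas~\ref{lem:dense} and~\ref{lem:EM} are known from \cite{Topo} and \cite{Cats}, and Lemmas~\ref{lem:basic} and~\ref{lem:ext} are syntactic forms of estimates in \cite{HIso,HCat}. An atomic point of the set of accumulation types, taken over the given model, is used in Hanson's upward argument. Our contribution is to take that point over the monster model and to treat its Morley sequence and the atomic points by the same lemma. In the separable case we follow the plan of \cite{Pert,HCat}, but replace the two nested limit constructions of \cite{HCat} by one.

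All of these ingredients are proved below. Apart from basic model theory, for which see \cite{MTFMS}, we use only the Baire category and Stone-Weierstrass theorems. Subsections~\ref{sub:sep} and~\ref{sub:insep} are independent of each other.

\begin{nota}
Throughout, $T$ is a complete theory in a countable, possibly many-sorted, language, with monster model $\C$. Models are complete elementary submodels of $\C$, and parameter sets are small unless stated otherwise. Formulas are real-valued, have finitely many free variables, and are identified with continuous functions on type spaces. Finite tuples carry the maximum metric. We write $S_{\bar x}(B)$ for the space of types in $\bar x$ over $B$, and $\cset{\varphi>0}$ for the set of types in which $\varphi$ is positive. We often let a tuple stand for its type. We use the Tarski-Vaught test in this form: if every non-empty open subset of every $S_y(B)$ is realized in $B$, then the closure of $B$ is a model.
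\end{nota}

\section{Distortion Systems}

\begin{defn}
A \emph{distortion system} is a set $\Delta$ of formulas that separates the points of each $S_{\bar x}(\varnothing)$ and is closed under substitution of variables, quantifiers, uniform limits, and connectives that are $1$-Lipschitz for the maximum metric. We fix such a $\Delta$. For possibly infinite tuples $\bar a,\bar b$ of matching sorts, put
\[
\delta(\bar a,\bar b)=\sup_{\varphi\in\Delta}|\varphi(\bar a)-\varphi(\bar b)|.
\]
An \emph{almost correlation} between $\M$ and $\N$ is a sort-respecting relation $R\subseteq\M\times\N$ with dense domain and range.\footnote{In \cite{HCat} the domain and range are called dense sub-pre-structures. As in the proofs there, we do not ask that they be closed under function symbols.} Its \emph{distortion} is the supremum of $\delta(\bar a,\bar b)$ over $R$-related tuples. $T$ is \emph{$\Delta$-$\kappa$-categorical} if any two models of density character $\kappa$ admit almost correlations of arbitrarily small distortion.
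\end{defn}

\subsection{Parameters and the Metric on Types}

\begin{defn}
Let $\Gamma_{\bar x}$ be the set of formulas $\varphi(\bar x;\bar w)$ built from $\Delta$-formulas and formulas $d(z,x_i)$ by quantifiers and $1$-Lipschitz connectives, where the variables $\bar x$ occur nowhere else and each such $z$ ends up bound. Let $\Gamma_{\bar x}(B)$ consist of the formulas $\varphi(\bar x;\bar b)$ with $\varphi\in\Gamma_{\bar x}$ and $\bar b\in B$. For types $p,q$ in $\bar x$ over sets containing $B$, put
\[
d_B(p,q)=\sup_{\varphi\in\Gamma_{\bar x}(B)}|\varphi(p)-\varphi(q)|.
\]
\end{defn}

The sentences of the system $D(\Delta(B),\bar c)$ of \cite{HCat} are exactly the uniform limits of the sentences $\varphi(\bar c)$ with $\varphi\in\Gamma_{\bar x}(B)$. So $d_B$ is Hanson's $d_{\Delta,B}$, and $\dO$ is his $d_\Delta$.

Formulas in $\Gamma_{\bar x}$ are $1$-Lipschitz in $\bar x$, so $d_B\le d$. The distance $d_B$ does not increase when we drop coordinates or shrink $B$, and it is unchanged when we replace $B$ by its closure. Since the language is countable, $\Gamma_{\bar x}(B)$ has a uniformly dense subset of size at most $|B|+\aleph_0$.

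We use two remarks about a family $\mathcal F$ of formulas that is closed under $1$-Lipschitz connectives.
\begin{enumerate}[label=(\alph*)]
\item If $\mathcal F$ separates the points of a type space, then $\bigcup_n n\mathcal F$ is uniformly dense in the continuous functions on that space. This is the Stone-Weierstrass theorem for vector lattices.
\item The $\varphi\in\mathcal F$ with $\varphi(\bar c)\le0$ are closed under $\max$, and they include $|\psi-\psi(\bar c)|$ for every $\psi\in\mathcal F$. So, by compactness, to realize a partial type by some $\bar c'$ with $\sup_{\psi\in\mathcal F}|\psi(\bar c')-\psi(\bar c)|\le\e$, it suffices to arrange $\varphi(\bar c')\le\e$ for one such $\varphi$ at a time.
\end{enumerate}

\begin{lem}\label{lem:basic}
\hfill
\begin{enumerate}
\item If $\delta(\bar a,\bar b)\le\e$, then for every $c$ there is $c'$ with $\delta(\bar ac,\bar bc')\le\e$.
\item If $d_B(\bar a,\bar b)\le\e$, then there is $\bar a'$ with $d(\bar a,\bar a')\le\e$ and $\delta(\bar a'B,\bar bB)\le\e$.
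\item The sets $\cset{\varphi>0}$ with $\varphi\in\Gamma_{\bar x}(B)$ form a base of $S_{\bar x}(B)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\varphi\in\Delta$ and $\varphi(\bar a,c)\le0$, then $\inf_y\varphi(\bar b,y)\le\e$, because $\inf_y\varphi\in\Delta$. Apply (b).

(ii) Let $\varphi$ be a $\Delta$-formula with parameters in $B$ such that $\varphi(\bar b)\le0$. The formula $\inf_{\bar z}\max(\varphi(\bar z),d(\bar z,\bar x))$ is in $\Gamma_{\bar x}(B)$ and vanishes at $\bar b$, so it is at most $\e$ at $\bar a$. Apply (b).

(iii) By (ii) with $\e=0$, the family $\Gamma_{\bar x}(B)$ separates types. Apply (a).
\end{proof}

\begin{lem}\label{lem:ext}
For every finite tuple of variables $\bar y$ and every $\eta>0$ there is $\theta\in(0,\eta]$ with the following properties, where $\bar b,\bar b'$ have the sorts of $\bar y$.
\begin{enumerate}
\item If $\delta(\bar b\bar e,\bar b'\bar e')\le\theta$, then $|\varphi(\bar b;\bar e)-\varphi(\bar b';\bar e')|\le\eta$ for all $\varphi\in\Gamma_{\bar y}$.
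\item For any $B$, if $d_B(\bar a,\bar a')\le\theta$, then for every $\bar b$ there is $\bar b'$ with $d_B(\bar a\bar b,\bar a'\bar b')\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
By (a), choose $n\ge1$ and $\psi_i\in\Delta$ with $|d(z,y_i)-n\psi_i(z,y_i)|\le\eta/3$, and let $\theta=\eta/(3n)$. In a formula $\varphi\in\Gamma_{\bar x\bar y}$, replace each $d(z,y_i)$ by $n\psi_i(z,y_i)$. This changes its value by at most $\eta/3$. If a connective $F$ is $1$-Lipschitz, then so is $\bar t\mapsto F(n\bar t)/n$. Hence the new formula is $n\varphi'$, where $\varphi'$ is built from $\Delta$-formulas and the $d(z,x_j)$ by quantifiers and $1$-Lipschitz connectives.

If $\bar x$ is empty, then $\varphi'\in\Delta$, which gives (i). In general $\inf_{\bar y}\varphi'\in\Gamma_{\bar x}$. So if $\varphi\in\Gamma_{\bar x\bar y}(B)$ and $\varphi(\bar a,\bar b)\le0$, then $\inf_{\bar y}\varphi(\bar a',\bar y)\le 2\eta/3+n\theta=\eta$. Now (b) gives (ii).
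\end{proof}

\section{Atomic Types and Safe Sets}

\begin{defn}
$T$ is \emph{$\Delta$-$\omega$-stable} if $(S_y(B),d_B)$ is separable for every countable $B$ and every single variable $y$. A point $q$ of a subspace $X\subseteq S_y(B)$ is \emph{atomic in $X$} if every $d_B$-ball around $q$ contains a neighborhood of $q$ in $X$.
\end{defn}

\begin{lem}\label{lem:dense}
Let $T$ be $\Delta$-$\omega$-stable, let $B$ be a parameter set or $\C$ itself, and let $X\subseteq S_y(B)$ be closed. Then the types atomic in $X$ are dense in $X$.
\end{lem}

\begin{proof}
We work in $X$. By Baire's theorem, it suffices to show that for $\eta>0$ every non-empty open $U$ has a non-empty open subset of $d_B$-diameter at most $\eta$. Suppose some $U=U_\varnothing$ has none. Given a non-empty open $U_\sigma\subseteq U$, where $\sigma\in2^{<\omega}$, choose $\varphi_\sigma\in\Gamma_y(B)$ and a real $t$ such that
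\[
U_{\sigma0}=U_\sigma\cap\cset{\varphi_\sigma<t}\quad\text{and}\quad U_{\sigma1}=U_\sigma\cap\cset{\varphi_\sigma>t+\eta}
\]
are both non-empty. For each branch of this tree, choose a type in the closures of all the sets along it. These $2^{\aleph_0}$ types are at mutual distance at least $\eta$ over the countably many parameters of the $\varphi_\sigma$, a contradiction.
\end{proof}

For the rest of this section, fix a set $A$, a type $p\in S_x(A)$, and $\e>0$.

\begin{defn}
A set $B\supseteq A$ is \emph{safe} (for $p$ and $\e$) if
\[
\sup_{c\in U}d_A(c,p)\ge\e\quad\text{for every non-empty open }U\subseteq S_x(B).
\]
\end{defn}

Basic open sets involve finitely many parameters, so $B$ is safe if and only if $AB_0$ is safe for every finite $B_0\subseteq B$. In particular, safety passes to subsets containing $A$ and to unions of chains. It is also preserved by automorphisms fixing $A$ pointwise.

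\begin{lem}\label{lem:step}
Let $B$ be safe and let $b$ be an element. Suppose that for every finite $B_0\subseteq B$ and every $\theta>0$ there is a non-empty open $V\subseteq S_y(B)$ such that $d_{AB_0}(b',b)\le\theta$ for all $b'\in V$. Then $Bb$ is safe.
\end{lem}

\begin{proof}
Let $U\subseteq S_x(Bb)$ be open, with $c\in U$. Since $S_x(Bb)$ is a subspace of $S_{yx}(B)$, Lemma~\ref{lem:basic}(iii) gives a finite $B_0\subseteq B$ and $\varphi\in\Gamma_{yx}(AB_0)$ with $c\in\cset{\varphi(b,x)>0}\subseteq U$. Let $0<\eta<\varphi(b,c)/2$. Take $\theta$ from Lemma~\ref{lem:ext} for $x$ and $\eta$, and take $V$ for $B_0$ and $\theta$. The set
\[
W=\{\tp(c'/B):\varphi(b',c')>\eta\text{ for some }b'\in V\}
\]
is open, as the projection $S_{yx}(B)\to S_x(B)$ is an open map. It is non-empty, because for any $b'\in V$ Lemma~\ref{lem:ext}(ii) gives $c'$ with $d_{AB_0}(bc,b'c')\le\eta$.

Since $B$ is safe, we can therefore choose $b'\in V$ and $c'$ with $\varphi(b',c')>\eta$ and $d_A(c',p)>\e-\eta$. Lemma~\ref{lem:ext}(ii) now gives $c''$ with $d_{AB_0}(bc'',b'c')\le\eta$. Then $\varphi(b,c'')>0$, so $c''\in U$, and $d_A(c'',p)>\e-2\eta$. As $\eta$ can be arbitrarily small, $Bb$ is safe.
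\end{proof}

\begin{prop}\label{prop:omit}
If $T$ is $\Delta$-$\omega$-stable and $B$ is infinite and safe, then there is a model $\N\supseteq B$ of density character at most $|B|$ such that $d_A(c,p)\ge\e$ for all $c\in\N$ of the sort of $x$.
\end{prop}

\begin{proof}
List $|B|$ non-empty open sets that include a base for each $S_y(B)$. Adjoin a realization of each in turn, using Lemma~\ref{lem:dense} to make its type over the current set atomic. Lemma~\ref{lem:step} applies at each step, with $V$ a small neighborhood of that type, so the set remains safe. Repeating this $\omega$ times gives a safe set $B^*$ of size $|B|$ whose closure $\N$ is a model, by the Tarski-Vaught test.

For $c\in B^*$ and $\eta>0$, safety applied to $\cset{d(x,c)<\eta}$ gives $d_A(c,p)\ge\e-\eta$. So $d_A(c,p)\ge\e$ on $B^*$, and hence on $\N$, since $d_A\le d$.
\end{proof}

\section{Approximate Categoricity}

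\subsection{Separable Categoricity}\label{sub:sep}

For a finite tuple $\bar a$, the type $\tp(\bar c/\bar a)$ is \emph{weakly $d_\Delta$-atomic} if for every $\eta>0$ the closed set
\[
K_\eta=\{\tp(\bar c'/\bar a):\dO(\bar a\bar c',\bar a\bar c)\le\eta\}
\]
has non-empty interior in $S_{\bar y}(\bar a)$. We need the following standard form of the omitting types theorem.

\begin{fact}\label{fact:ott}
If $K\subseteq S_{\bar y}(\bar a)$ is closed with empty interior, then some separable model containing $\bar a$ has a dense set of $\bar y$-tuples with types outside $K$.
\end{fact}

\begin{proof}
Consider the types over $\bar a$ of sequences $(u_j)_{j<\omega}$ in which each sort occurs infinitely often. Given a formula $\varphi(\bar u,z)$ over $\bar a$ and $k\ge1$, it is a dense open condition that $\varphi(\bar u,u_j)<\inf_z\varphi(\bar u,z)+1/k$ for some $j>k$. It is also a dense open condition that a given tuple of $u_j$'s with distinct indices has type outside $K$. By Baire's theorem some sequence meets all these conditions, with $\varphi$ ranging over a countable dense set. Its closure is a model containing $\bar a$ in which every tail of the sequence is dense, so the tuples with distinct indices are dense.
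\end{proof}

\begin{lem}\label{lem:slide}
Suppose that all $1$-types over finite tuples are weakly $d_\Delta$-atomic. For every model $\M$, finite tuple $\bar u\in\C$, and $\eta>0$, there is $\bar u'$ such that $\delta(\bar u,\bar u')\le\eta$ and, for each $i$,
\[
d(u_i',\M)\le\eta\quad\text{and}\quad d(u_i,u_i')\le2d(u_i,\M)+5\eta.
\]
\end{lem}

\begin{proof}
We first show that for all $\bar a\in\M$, $\bar u$, and $\eta$ there is $\bar m\in\M$ with $\dO(\bar a\bar m,\bar a\bar u)\le\eta$. For a single element this holds because $\M$ realizes every non-empty open set over $\bar a$. To pass from $\bar u$ to $\bar uv$, choose $\bar m$ so close that Lemma~\ref{lem:ext}(ii) gives $v'$ with $\dO(\bar a\bar mv',\bar a\bar uv)\le\eta/2$, and then approximate $v'$ over $\bar a\bar m$ to within $\eta/2$.

Apply this with $a_i\in\M$ chosen so that $d(a_i,u_i)\le d(u_i,\M)+\eta$. The formula $\frac12d(x_i,x_j)=\inf_z\frac12(d(z,x_i)+d(z,x_j))$ is in $\Gamma_{\bar x}$, so $d(a_i,m_i)\le d(a_i,u_i)+2\eta$. Lemma~\ref{lem:basic}(ii) gives $\bar u'$ with $d(\bar m,\bar u')\le\eta$ and $\delta(\bar u',\bar u)\le\eta$. Finally, $d(u_i,u_i')\le2d(a_i,u_i)+3\eta\le2d(u_i,\M)+5\eta$.
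\end{proof}

\begin{thm}[Hanson \cite{HCat}]\label{thm:RN}
The following are equivalent.
\begin{enumerate}
\item $T$ is $\Delta$-$\omega$-categorical.
\item For every $n$, every $n$-type over a finite tuple is weakly $d_\Delta$-atomic.
\item Every $1$-type over a finite tuple is weakly $d_\Delta$-atomic.
\end{enumerate}
They hold if $(S_{\bar x}(\varnothing),\dO)$ is metrically compact for every finite $\bar x$.
\end{thm}

\begin{proof}
A theory with a finite model has no other model, so (i) applies to all pairs of separable models. The implication (ii)$\Rightarrow$(iii) is trivial.

(i)$\Rightarrow$(ii). Suppose that $K_{3\eta}$ has empty interior for $\tp(\bar c/\bar a)$. By Fact~\ref{fact:ott} there is a separable $\M\ni\bar a$ with $\dO(\bar a\bar m,\bar a\bar c)\ge3\eta$ for all $\bar m\in\M$. Take $\theta$ from Lemma~\ref{lem:ext} for the sorts of $\bar c$ and $\eta$. Closing under witnesses, we find a countable dense subset $N_0$ of a model $\N$ such that for every $\bar b\in N_0$ with $\dO(\bar b,\bar a)\le\theta$ there is $\bar n\in N_0$ with $\dO(\bar b\bar n,\bar a\bar c)\le\eta$.

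By (i) and Lemma~\ref{lem:ext}(i), there is an almost correlation $R$ between $\M$ and $\N$ under which related tuples with the sorts of $\bar a\bar c$ are $\theta/3$-close in $\dO$. Write $m\sim n$ if $(m,n)$ is within $\theta/3$ of a pair in $R$. Then $\sim$ is total and surjective between $\M$ and $N_0$, and $\sim$-related tuples of those sorts are $\theta$-close in $\dO$, as are their subtuples. Choose $\bar b\in N_0$ with $\bar a\sim\bar b$, then $\bar n$ as above, and then $\bar m\in\M$ with $\bar m\sim\bar n$. We get $\dO(\bar a\bar m,\bar a\bar c)\le\theta+\eta\le2\eta$, a contradiction.

(iii)$\Rightarrow$(i). Let $(m_k)_{k\ge1}$ and $(n_k)_{k\ge1}$ list dense subsets of separable models $\M$ and $\N$, each element infinitely often. Fix $\e>0$ and put $\eta_k=2^{-k}\e$. We build tuples $\bar u,\bar v$ in $\C$, starting from empty ones. At stage $k$, append $m_k$ to $\bar u$ and a partner for it to $\bar v$, and then append $n_k$ to $\bar v$ and a partner for it to $\bar u$. By Lemma~\ref{lem:basic}(i) this can be done without increasing $\delta(\bar u,\bar v)$. Then use Lemma~\ref{lem:slide} with $\eta_k$ to move $\bar u$ toward $\M$ and $\bar v$ toward $\N$. At all times $\delta(\bar u,\bar v)\le2\sum_k\eta_k=2\e$.

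After stage $k$ each coordinate of $\bar u$ is within $\eta_k$ of $\M$, so it moves by at most $9\eta_{k+1}$ at the next stage. It therefore converges to a point of $\M$. The coordinate that entered as $m_k$ moves by at most $14\eta_k$ in total, so the limits are dense in $\M$. The same holds for $\bar v$ and $\N$. Pairing corresponding limits gives an almost correlation, whose distortion is at most $2\e$ because formulas are continuous.

Finally, the metric $\dO$ refines the logic topology by Lemma~\ref{lem:basic}(iii). If it is compact, the two topologies agree, so every $K_\eta$ is a neighborhood of its center.
\end{proof}

\subsection{Inseparable Categoricity}\label{sub:insep}

From now on $T$ has non-compact models, since otherwise it has no inseparable ones.

\begin{defn}
A model $\M$ is \emph{$\Delta$-$\kappa$-saturated} if it realizes a $d_A$-dense subset of each $S_y(A)$ whenever $A\subseteq\M$ and $|A|<\kappa$. It is \emph{$\Delta$-saturated} if this holds with $\kappa$ its density character. $T$ is \emph{weakly $\Delta$-$\kappa$-categorical} if all of its models of density character $\kappa$ are $\Delta$-saturated. A model is \emph{thin} if each of its sorts is $d_C$-separable for every countable subset $C$ of the model.
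\end{defn}

\begin{lem}\label{lem:EM}
For every uncountable $\kappa$, each countable set $B$ is contained in a thin model of density character $\kappa$.
\end{lem}

\begin{proof}
Take a model $\M$ containing $B$ and an infinite $r$-separated set, for some $r>0$. View $\M$ as a classical structure, with constants for $B$ and predicates `$\varphi<t$' for rational $t$ and $\varphi$ in a countable dense set of formulas closed under subformulas. Add Skolem functions. In a model of the resulting classical theory, let $H$ be the Skolem hull of an $r$-separated indiscernible sequence $(e_i)_{i<\kappa}$. By induction on formulas, the values $\varphi^H=\inf\{t:H\models\varphi<t\}$ make $H$ a pre-model of $\mathrm{Th}(\M,B)$. Its completion $\N\supseteq B$ has density character $\kappa$.

A countable $C\subseteq\N$ lies in the closure of the hull of $(e_j)_{j\in J}$ for some countable $J\subseteq\kappa$. For $i_1<\dots<i_k$, the type of $\tau(e_{i_1},\dots,e_{i_k})$ over this hull depends only on the term $\tau$ and the positions of the $i_\ell$ relative to $J$. There are countably many such positions, since $\kappa$ is well-ordered. So $H$ realizes countably many types over $C$. As $H$ is dense in $\N$ and $d_C\le d$, the model $\N$ is thin.
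\end{proof}

\begin{prop}\label{prop:transfer}
Suppose that $T$ is $\Delta$-$\omega$-stable and has an inseparable model $\M$ that is not $\Delta$-saturated. Then for every uncountable $\kappa$ it has a model of density character $\kappa$ that is not $\Delta$-$\aleph_1$-saturated.
\end{prop}

\begin{proof}
Choose $A\subseteq\M$, $p\in S_x(A)$, and $\e>0$ such that $\mu=|A|+\aleph_0$ is less than the density character of $\M$, and $d_A(c,p)\ge\e$ for all $c\in\M$ of the sort of $x$. A model realizes every non-empty open set over itself, so $\M$ is safe. For some $r>0$, some sort $y$ of $\M$ contains an $r$-separated set $Q$ with $|Q|>\mu$.

\emph{Step 1: a global type.} Call a subset of $S_y(\C)$ \emph{negligible} if it contains at most $\mu$ elements of $Q$. Let $X$ be the closed set of types with no negligible neighborhood. By compactness, every closed set disjoint from $X$ is negligible. In particular $X\ne\varnothing$, so Lemma~\ref{lem:dense} gives a type $q$ atomic in $X$. We claim:
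\begin{equation}\label{eq:approx}
\text{if $C\subseteq\C$, $|C|\le\mu$, and $\theta>0$, then $d_C(b,q)\le\theta$ for some $b\in Q$.}
\end{equation}
Let $F$ be a closed neighborhood of $q$ such that $F\cap X$ lies within $d_\C$-distance $\theta/2$ of $q$. For $\varphi\in\Gamma_y(C)$, the closed set $F\cap\cset{|\varphi-\varphi(q)|\ge\theta}$ misses $X$, so it is negligible. But $F$ is not negligible. Hence some $b\in Q\cap F$ avoids these sets for all $\varphi$ in a dense subset of $\Gamma_y(C)$ of size at most $\mu$. This proves \eqref{eq:approx}.

\emph{Step 2: a safe indiscernible sequence.} Let $I=(c_n)_{n<\omega}$, where $c_n$ realizes the restriction of $q$ to $\M c_{<n}$. Every neighborhood of $q$ meets $\M$, so the value $\varphi(q,\bar e)$ depends only on $\varphi$ and $\tp(\bar e/\M)$. Thus $q$ is $\M$-invariant, and its Morley sequence $I$ is indiscernible over $\M$. The sequence is $r/2$-separated, because the open set $\cset{d(y,c_n)<r/2}$ contains at most one element of $Q$ and so does not contain $q$.

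Suppose that $B=\M c_{<n}$ is safe. Given a finite $B_0\subseteq B$ and $\theta>0$, use \eqref{eq:approx} to find $b\in Q$ with $d_{AB_0}(b,c_n)\le\theta/2$. Since $b\in B$, the ball $V=\cset{d(y,b)<\theta/2}$ is open over $B$, and it is as required in Lemma~\ref{lem:step}. So $Bc_n$ is safe. By induction $\M I$ is safe, and therefore so is $AI$.

\emph{Step 3: countably many parameters.} We build countable sets $\varnothing=A_0\subseteq A_1\subseteq\dots\subseteq A$. For each non-empty $U$ in a countable base of $S_x(A_kI)$ and each $j\ge1$, choose $c\in U$ and $\varphi\in\Gamma_x(A)$ with $|\varphi(c)-\varphi(p)|>\e-1/j$, and put the parameters of $\varphi$ into $A_{k+1}$. Let $A'=\bigcup_kA_k$, and let $p'$ be the restriction of $p$ to $A'$. Every non-empty open set over $A'I$ contains one of these sets $U$, so $A'I$ is safe for $p'$ and $\e$.

\emph{Step 4: stretching.} Let $J$ be a sequence of length $\kappa$ whose finite increasing tuples have the same types over $A'$ as those of $I$. Safety depends only on the types of finite subsets, so $A'J$ is safe for $p'$ and $\e$. Proposition~\ref{prop:omit} gives a model $\N\supseteq A'J$ that realizes no type at $d_{A'}$-distance less than $\e$ from $p'$. Its density character is exactly $\kappa$, since $J$ is $r/2$-separated.
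\end{proof}

\begin{thm}[Hanson \cite{HCat}]\label{thm:main}
If $T$ is weakly $\Delta$-$\kappa$-categorical for some uncountable $\kappa$, then it is weakly $\Delta$-$\lambda$-categorical for every uncountable $\lambda$. It suffices to assume that all models of density character $\kappa$ are $\Delta$-$\aleph_1$-saturated.
\end{thm}

\begin{proof}
Given a countable $B$, take a thin model of density character $\kappa$ containing it. The types it realizes in $S_y(B)$ form a set that is both $d_B$-separable and $d_B$-dense. So $T$ is $\Delta$-$\omega$-stable. By Proposition~\ref{prop:transfer}, every inseparable model is $\Delta$-saturated.
\end{proof}

It remains to derive the hypothesis of the theorem from categoricity.

\begin{cor}[Hanson \cite{HCat}]\label{cor:cat}
If $T$ is $\Delta$-$\kappa$-categorical for some uncountable $\kappa$, then every inseparable model of $T$ is $\Delta$-saturated.
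\end{cor}

\begin{proof}
Let $\M$ and $\N$ have density character $\kappa$. We first show that if $\N$ is thin, or $\Delta$-$\aleph_1$-saturated, then so is $\M$. Fix a countable $A\subseteq\M$, a sort $y$, and $\eta>0$. Take $\theta$ from Lemma~\ref{lem:ext} and an almost correlation $R$ of distortion at most $\theta$. Choose $R$-related countable tuples $C\subseteq\M$ and $C'\subseteq\N$ with $A$ in the closure of $C$. For $m,n\in\C$ of sort $y$, write $m\sim n$ if $\delta(mC,nC')\le\theta$. This relation extends $R$ on that sort, and it is total on $\C$ by Lemma~\ref{lem:basic}(i). By Lemma~\ref{lem:ext}(i),
\begin{equation}\label{eq:compare}
d_A(m,m')\le d_{C'}(n,n')+2\eta\quad\text{whenever $m\sim n$ and $m'\sim n'$.}
\end{equation}
If $\N$ is thin, then by \eqref{eq:compare} the domain of $R$ in sort $y$ is covered by countably many sets of $d_A$-diameter at most $3\eta$. That domain is dense and $\eta$ is arbitrary, so $\M$ is thin. If $\N$ is $\Delta$-$\aleph_1$-saturated and $c\in\C$, choose $c'$ with $c\sim c'$, and then $(m,n)\in R$ with $d_{C'}(n,c')\le\eta$. Then $d_A(m,c)\le3\eta$, so $\M$ is $\Delta$-$\aleph_1$-saturated.

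By Lemma~\ref{lem:EM}, all models of density character $\kappa$ are therefore thin. Any $\aleph_1$ types over a countable set are realized in such a model, so $T$ is $\Delta$-$\omega$-stable.

It follows that $S_y(B)$ has a $d_B$-dense subset of size at most $\kappa$ whenever $|B|\le\kappa$. Indeed, fix $\eta>0$ and a base of size at most $\kappa$, and let $O$ be the union of the basic open sets that can be covered by $\kappa$ balls of radius $\eta$. Then $O$ can be so covered. A type atomic in the complement of $O$ would have a basic neighborhood covered by $O$ and one more ball, and so would lie in $O$. Thus the complement is empty, by Lemma~\ref{lem:dense}.

We can now build a chain of $\omega_1$ models of density character $\kappa$, each realizing a dense set of $1$-types over the union of its predecessors. Its union is a $\Delta$-$\aleph_1$-saturated model of density character $\kappa$. Hence all models of density character $\kappa$ are $\Delta$-$\aleph_1$-saturated, and Theorem~\ref{thm:main} applies.
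\end{proof}

\end{document}
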